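\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lab}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\DeclareMathOperator{\supp}{supp}

\title[Type and biorthogonal systems]{Banach spaces of nontrivial type without uncountable biorthogonal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Assume that there is a nonmeager set of reals of size $\omega_1$, as happens under CH. We construct, for each $p<2$, a nonseparable Asplund space of type $p$, and of cotype $q$ for every $q>2$, which has no uncountable biorthogonal system. In fact, each of its closed subspaces is either separable or has separable quotient. Thus, unlike uniform convexity, nontrivial type does not yield uncountable biorthogonal systems in ZFC.
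\end{abstract}
\maketitle

A family $(x_i,x_i^*)_{i\in I}$ in $X\times X^*$ is a \emph{biorthogonal system} of the Banach space $X$ if $x_i^*(x_i)=1$ and $x_i^*(x_j)=0$ for $i\neq j$. A space with an uncountable biorthogonal system is nonseparable. The space $X$ has \emph{type $p$}, respectively \emph{cotype $q$}, if there is $K$ such that
\[
\E\Big\|\sum\epsilon_ix_i\Big\|\leq K\Big(\sum\|x_i\|^p\Big)^{1/p},\quad\text{respectively}\quad
\Big(\sum\|x_i\|^q\Big)^{1/q}\leq K\,\E\Big\|\sum\epsilon_ix_i\Big\|,
\]
for all finite sequences in $X$. Here the $\epsilon_i$ are independent random signs. The type is \emph{nontrivial} if $p>1$.

By the work of Amir and Lindenstrauss \cite{AL}, every nonseparable weakly compactly generated space has an uncountable biorthogonal system. This applies to reflexive spaces, and hence to uniformly convex ones. For general spaces the matter depends on set theory. Kunen under CH (see \cite{Neg}), Shelah under $\Diamond$ \cite{She} and Todor\v{c}evi\'c under $\mathfrak b=\omega_1$ \cite{TodP} obtained nonseparable spaces without such systems. Further examples were forced by Brech and Koszmider \cite{BK} and by L\'opez-Abad and Todor\v{c}evi\'c \cite{LT}, and built from construction schemes by L\'opez \cite{Lop}. In the other direction, Todor\v{c}evi\'c \cite{TodB} proved that there are no examples under Martin's Maximum. Brech and Todor\v{c}evi\'c showed that the P-ideal dichotomy together with $\mathfrak b>\omega_1$ rules out Asplund examples (see \cite{Bre}). We refer to \cite{HMVZ} for background.

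These results leave a wide geometric gap. Several of the examples are spaces of continuous functions, and to our knowledge none has been shown to have even finite cotype. On the other hand, James \cite{JamO} proved that nontrivial type does not imply reflexivity, so the Amir--Lindenstrauss theorem does not answer the following question.
\begin{center}\emph{Does every nonseparable Banach space of nontrivial type\\ have an uncountable biorthogonal system?}\end{center}
We have not found the question in print in this exact form. In this paper we show that the answer is consistently negative. If there is a nonmeager set of reals of size $\omega_1$, then for each $p<2$ there is a nonseparable Asplund space $X$ such that:
\begin{itemize}
\item $X$ has type $p$, and cotype $q$ for all $q>2$.
\item No closed subspace $Z\subseteq X$ has both $Z$ and $X/Z$ nonseparable. In particular, $X$ has no uncountable biorthogonal system.
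\end{itemize}

Several classical ideas enter the proof. We make each new coordinate functional a limit of earlier functionals, in imitation of the Kunen line \cite{JKR}. The ambient norm is modelled on the James tree space \cite{JamT} and on the nonreflexive interpolation spaces of Pisier and Xu \cite{PX}. Its tree uses the coding of Maurey and Rosenthal \cite{MR}, which was brought to $\omega_1$ in \cite{ALT}. What makes these ideas compatible is that our norm counts not only how many segments of the tree are used, but also how often each code is used.

In \emph{Section \ref{secmain}} we state the main result, Theorem \ref{main}, and draw its consequences. In \emph{Section \ref{sectree}} we define the ambient space and state two ZFC theorems about it. From these we deduce Theorem \ref{main} in \emph{Section \ref{secproof}}. The first of the two theorems is proved in \emph{Section \ref{secgood}}. The second is proved in \emph{Section \ref{sectype}}, using the combinatorial lemmas of \emph{Section \ref{seccut}}. \emph{Section \ref{secopen}} contains some questions.

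\section{Notation}
All Banach spaces are real. A space is \emph{Asplund} if its separable subspaces have separable duals. Type and cotype pass to subspaces, and the dual of a space of type $p>1$ has cotype $p/(p-1)$. The least size of a nonmeager set of reals is denoted by $\nonM$.

We write $c_{00}$ for the finitely supported real functions on $\omega_1$, $1_I$ for the indicator function of $I\subseteq\omega_1$, and $e_\xi=1_{\{\xi\}}$. An ordinal is the set of its predecessors. For $f:\omega_1\to\mathbb R$ and $x\in c_{00}$ we put $\langle f,x\rangle=\sum_\xi f(\xi)x(\xi)$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the usual ones. For finite sets of ordinals, $F<F'$ means $\max F<\min F'$. We let $\Dy=\{2^j:j\in\mathbb Z\}$, and logarithms are to base $2$.

Throughout the paper we fix real numbers
\[
\tfrac12<a<b<c<1 .
\]
The letter $C$ denotes constants which depend only on $a,b,c$ and may change from line to line. For $f:\omega_1\to\mathbb R$ and $M\in\{1,2,4,\dots\}$ let
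\[
\tau_M(f)=M^{-b}\sup_{|A|=M}\sum_{\xi\in A}|f(\xi)|,\qquad \|f\|_0=\Big(\sum_M\tau_M(f)^2\Big)^{1/2}.
\]
Up to equivalence, $\|\cdot\|_0$ is the norm of the Lorentz space $\ell_{1/(1-b),2}(\omega_1)$, and its dual norm $\|\cdot\|_0^*$ is that of $\ell_{1/b,2}(\omega_1)$. The space $\ell_{r,2}$ has type $2$ if $2<r<\infty$, and it has every type smaller than $r$ if $1<r<2$ (see \cite{Cre}). Thus $\|\cdot\|_0$ has type $2$ and $\|\cdot\|_0^*$ has type $1/c$.

\section{Type and biorthogonal systems}\label{secmain}

\begin{theorem}[Under $\nonM=\omega_1$]\label{main}
For every $1<p<2$ there is an Asplund space $X$ of density $\omega_1$ with the following properties:
\begin{enumerate}[label=$(\alph*)$]
\item $X$ has type $p$, and cotype $q$ for every $q>2$.
\item For every closed subspace $Z\subseteq X$, either $Z$ or $X/Z$ is separable.
\end{enumerate}
\end{theorem}

The hypothesis follows from CH. It also holds after adding uncountably many Cohen reals, so it is compatible with a large continuum.

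\begin{corollary}\label{nobiort}
The space $X$ has no uncountable biorthogonal system. In particular, all its reflexive subspaces and quotients are separable.
\end{corollary}
\begin{proof}
Given an uncountable biorthogonal system $(x_i,x_i^*)_{i\in I}$, split $I$ into two uncountable sets $I_0$ and $I_1$. Let $Z$ be the closed span of $\{x_i:i\in I_0\}$. The pairs indexed by $I_0$ give a biorthogonal system of $Z$, and those indexed by $I_1$ give one of $X/Z$. This contradicts $(b)$. The last assertion follows from \cite{AL}, since biorthogonal systems of subspaces and quotients lift to $X$.
\end{proof}

Recall that under Martin's Maximum every nonseparable Banach space has an uncountable biorthogonal system \cite{TodB}. So we obtain the following.

\begin{corollary}
Let $1<p<2<q<\infty$. The statement ``every nonseparable Banach space of type $p$ and cotype $q$ has an uncountable biorthogonal system'' fails under CH and holds under Martin's Maximum.
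\end{corollary}

\begin{remark}
One cannot take $p=q=2$. By Kwapie\'n's theorem \cite{Kwa}, a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space.
\end{remark}

\section{A tree space over $\omega_1$}\label{sectree}

The elements of $\Lab=\{2^{j^2}:j\geq1\}$ will be called \emph{labels}. Fix pairwise disjoint infinite sets $\Lab(N,m)\subseteq\Lab$, for $N\in\Lab\cup\{0\}$ and $m\in\omega$, with $\min\Lab(N,m)>N$. For each $\xi<\omega_1$, fix an injection $h_\xi$ from the set of finite sequences of finite subsets of $\xi$ into $\omega$.

\begin{definition}[The tree]
Let $T$ be the set of all sequences $(F_1,\dots,F_n)$, with $n\geq0$, of nonempty finite subsets $F_1<\dots<F_n$ of $\omega_1$ which satisfy the following, where $F_0=\emptyset$. For each $1\leq i\leq n$ there is $m\in\omega$ such that
\[
|F_i|\in\Lab(|F_{i-1}|,m)\quad\text{and}\quad h_\xi(F_1,\dots,F_{i-1})=m\ \text{ for all }\xi\in F_i .
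\]
We order $T$ by extension and call its elements \emph{vertices}. For $t=(F_1,\dots,F_n)\neq\emptyset$ we put
\[
t^-=(F_1,\dots,F_{n-1}),\qquad F(t)=F_n,\qquad N(t)=|F_n|,\qquad u_t=N(t)^{-b}\,1_{F(t)} .
\]
We call $N(t)$ the label of $t$, and we let $N(\emptyset)=0$.
\end{definition}

Labels increase along $T$, so a vertex of length $n\geq1$ has label at least $2^n$. The disjointness of the sets $\Lab(N,m)$ and the injectivity of the $h_\xi$ give:
\begin{enumerate}[label=(T\arabic*)]
\item The label of $t$ determines the length of $t$ and the labels of all vertices below $t$.
\item If $N(t)=N(r)$ and $F(t)\cap F(r)\neq\emptyset$, then $t^-=r^-$.
\end{enumerate}

A \emph{segment} is a pair $\sigma=(s,t)$ of vertices with $s<t$. It \emph{starts} at $s$, it \emph{occupies} the vertices $r$ with $s\leq r<t$, and it \emph{uses} the labels $N(r)$ with $s<r\leq t$. We put $u_\sigma=\sum_{s<r\leq t}u_r$. An \emph{edge} is a segment of the form $(t^-,t)$. When a segment is cut into consecutive pieces, no two pieces occupy the same vertex or use the same label.

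\begin{definition}[Weights]
A \emph{weight} is a finitely supported function $\mu\geq0$ on the set of segments. Its \emph{mass} is $\sum_\sigma\mu(\sigma)$. The \emph{load} of a label (resp.\ vertex) is the mass of the segments which use (resp.\ occupy) it. We say that $\mu$ has \emph{size} $(L,\Delta,V)$ if its mass is at most $L$, all labels have load at most $\Delta$, and all vertices have load at most $V$. For $f:\omega_1\to\mathbb R$ we write
\[
\mu[f]=\sum_\sigma\mu(\sigma)\,|\langle f,u_\sigma\rangle| .
\]
\end{definition}

\begin{definition}[The space $D$]
For $l,d\in\Dy$ let $w_{l,d}=l^{-a}d^{\,a-c}$ and
\[
K_{l,d}(f)=\sup\{\mu[f]:\mu\text{ has size }(l,d,1)\},\qquad J_{l,d}(f)=w_{l,d}K_{l,d}(f).
\]
We define $D$ as the space of all $f:\omega_1\to\mathbb R$ for which
\[
\|f\|=\Big(\|f\|_0^2+\sum_{l,d\in\Dy}J_{l,d}(f)^2\Big)^{1/2}<\infty .
\]
\end{definition}

This norm dominates $\|\cdot\|_\infty$ and is lower semicontinuous under pointwise convergence. Hence $D$ is a Banach space. Note that $|\langle f,u_\sigma\rangle|\leq J_{1,1}(f)\leq\|f\|$ for every segment $\sigma$. More generally, let $\mu$ have size $(L,\Delta,V)$, and let $l,d\in\Dy$ be least with $l\geq L/V$ and $d\geq\Delta/V$. Then $\mu/V$ has size $(l,d,1)$, so
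\begin{equation}\label{scaling}
\mu[f]\leq 2L^a\Delta^{c-a}V^{1-c}\,J_{l,d}(f).
\end{equation}

\begin{lemma}\label{edges}
There are numbers $\kappa_{l,d}>0$ with $\sum_{l,d}\kappa_{l,d}\leq C$ such that the following hold for every $f$ and every weight $\mu$ of size $(l,d,1)$:
\begin{enumerate}[label=$(\alph*)$]
\item If $\mu$ is supported on edges, then $w_{l,d}\,\mu[f]\leq\kappa_{l,d}\|f\|_0$.
\item If $\mu$ uses only labels greater than $N_0$, then $w_{l,d}\,\mu[f]\leq\kappa_{l,d}\sum_{M>N_0}\tau_M(f)$.
\end{enumerate}
In particular $\|f\|\leq C\sum_M\tau_M(f)$, and so $c_{00}\subseteq D$.
\end{lemma}
\begin{proof}
Let $b'=(b+c)/2$ and $\varphi(x)=\min(x,x^{b'})$. For $N\in\Lab$ put
$\beta_N=\sum_{j\geq0}2^{-j(b'-b)}\tau_{2^jN}(f)$. Then
\[
\sum_N\beta_N^2\leq C\|f\|_0^2\quad\text{and}\quad\sum_{N>N_0}\beta_N\leq C\sum_{M>N_0}\tau_M(f).
\]
Cut all segments into edges. Let $\mu_N$ be the resulting weight on the edges which use $N$. Its mass $x_N$ is the load of $N$.

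We claim that $\mu_N[f]\leq2\varphi(x_N)\beta_N$. If $x_N\leq1$, this holds because $|\langle f,u_t\rangle|\leq\tau_{N(t)}(f)$. Otherwise, let $2^{j-1}<x_N\leq2^j$. The function $\sum_t\mu_N(t^-,t)1_{F(t)}$ has sum $Nx_N$, and by (T2) it is bounded by $1$. Therefore
\[
\mu_N[f]\leq2^{jb}\tau_{2^jN}(f)\leq2^{jb'}\beta_N\leq2\varphi(x_N)\beta_N .
\]

Let $z=\min(l,d)$. We have $x_N\leq z$ and $\sum_Nx_N$ is at most $l$ in case $(a)$. Since $\varphi(x)^2/x$ is increasing, in that case $\sum_N\varphi(x_N)^2\leq(l/z)\varphi(z)^2$, and we apply the Cauchy--Schwarz inequality. In case $(b)$ we only use $\varphi(x_N)\leq\varphi(z)$. Both estimates follow with
\[
\kappa_{l,d}=C\,w_{l,d}\,(l/z)^{1/2}\varphi(z)=C\,z^{-c}\varphi(z)\cdot
\begin{cases}(l/d)^{1/2-a}&\text{if }d\leq l,\\ (d/l)^{a-c}&\text{if }d>l.\end{cases}
\]
These numbers are summable because $\frac12<a<c$ and $b'<c<1$.
\end{proof}

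\begin{lemma}\label{dense}
If $I\subseteq\omega_1$ is an interval, then $\|f1_I\|\leq C\|f\|$ for all $f\in D$. Moreover, $c_{00}$ is dense in $D$. Consequently, $D_\delta=\{f\in D:\supp f\subseteq\delta\}$ is separable for each $\delta<\omega_1$.
\end{lemma}
\begin{proof}
In any segment, the edges $(t^-,t)$ with $F(t)\subseteq I$ are consecutive, and at most two other edges have $F(t)\cap I\neq\emptyset$. So Lemma \ref{edges}$(a)$ gives
\begin{equation}\label{interval}
J_{l,d}(f1_I)\leq J_{l,d}(f)+2\kappa_{l,d}\|f\|_0 .
\end{equation}
This proves the first assertion.

Let $f\in D$. Since $\|f\|_0<\infty$, we have $f\in c_0(\omega_1)$, so $f$ has countable support. We show by induction on $\delta<\omega_1$ that $f1_\delta$ is in the closure of $c_{00}$. Only the limit case needs an argument. For it, we check that $f_\xi=f1_{[\xi,\delta)}$ tends to $0$ in $D$ as $\xi\to\delta$. Clearly $\|f_\xi\|_\infty\to0$, and then $\|f_\xi\|_0\to0$ by dominated convergence. By \eqref{interval} and dominated convergence again, it is enough to prove that $\sup_\sigma|\langle f_\xi,u_\sigma\rangle|\to0$.

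Suppose not. Then there is $\eta>0$ such that, for cofinally many $\xi<\delta$, we have $3\|f_\xi\|_0<\eta$ and $|\langle f_\xi,u_\sigma\rangle|>2\eta$ for some $\sigma$. Keep the edges of $\sigma$ with $F(t)\subseteq[\xi,\delta)$, except for the first of them. This leaves a segment $\sigma'$ with $|\langle f,u_{\sigma'}\rangle|>\eta$ which occupies only vertices $r$ with $F(r)\subseteq[\xi,\delta)$. Letting $\xi$ grow, we get infinitely many such segments, no two occupying the same vertex. Any $l$ of them form a weight of size $(l,l,1)$. Hence $J_{l,l}(f)\geq\eta\, l^{1-c}$ for all $l\geq1$ in $\Dy$, a contradiction.
\end{proof}

By Lemma \ref{dense}, we may identify each $x\in D^*$ with the function $\xi\mapsto x(e_\xi)$. Then $c_{00}\subseteq D^*$. We write $\langle f,x\rangle$ for the duality and $\|\cdot\|_*$ for the norm of $D^*$. The space $X$ will be a subspace of $D^*$.

\begin{definition}[Good vertices]
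Let $Y$ be a linear subspace of $D$, let $B>0$ and let $k\geq1$. A vertex $r$ is \emph{$(Y,B,k)$-good} if $N(r)\geq k$ and there is $g\in Y$ such that:
\begin{enumerate}
\item $\|g\|\leq B$ and $\|g\|_\infty\leq1/k$,
\item $\langle g,u_r\rangle\geq1$,
\item $|\langle g,u_\sigma\rangle|\leq1/k$ for every segment $\sigma$ which does not use the label $N(r)$.
\end{enumerate}
\end{definition}

The next two theorems need no extra axioms. Their proofs are postponed to Sections \ref{secgood} and \ref{sectype}.

\begin{theorem}\label{good}
For every nonseparable linear subspace $Y\subseteq D$ there is $B>0$ such that, for all $k\geq1$, every vertex has a $(Y,B,k)$-good immediate successor.
\end{theorem}

\begin{theorem}\label{type}
$D^*$ has type $p$ for every $1<p<1/c$, and cotype $q$ for every $q>2$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{secproof}

For $\delta<\omega_1$, let $T_\delta$ be the countable set of vertices whose entries are subsets of $\delta$. A \emph{branch} is a sequence $\bt=(t_k)_{k\in\omega}$ with $t_0=\emptyset$ and $t_{k+1}^-=t_k$. The vectors $u_{(t_n,t_m)}$ lie in the unit ball of $D^*$ and converge pointwise as $m\to\infty$. So the series
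\[
L^n_\bt=\sum_{k>n}u_{t_k}
\]
converges in the weak$^*$ topology, and $\|L^n_\bt\|_*\leq1$. Two branches \emph{diverge} if their sequences of labels are different. By (T1), they then have only finitely many labels in common.

\begin{definition}[Systems of branches]
A \emph{system} is a family of pairwise divergent branches $\bt^{\beta,i}$, indexed by a subset of $\omega_1\times\omega$, such that $\bt^{\beta,i}$ lies in $T_\beta$. Given a system, we put
\[
L^n_\beta=\sum_i2^{-i-1}L^n_{\bt^{\beta,i}} .
\]
Here and below, $i$ ranges over the (possibly empty) set of indices for which $\bt^{\beta,i}$ is defined.
\end{definition}

We first associate a space to an arbitrary system. For every finite $F\subseteq\omega_1$ and every choice of signs,
\begin{equation}\label{tails}
\limsup_{n\to\infty}\Big\|\sum_{\beta\in F}\pm L^n_\beta\Big\|_*\leq2|F|^a .
\end{equation}
Indeed, fix $i$. If $n$ is large and $m>n$, no two of the segments $(t^{\beta,i}_n,t^{\beta,i}_m)$ with $\beta\in F$ share a label or a vertex. So they form a weight of size $(|F|,1,1)$. Now apply \eqref{scaling}, let $m\to\infty$, and sum over $i$ using dominated convergence.

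By recursion on $\beta<\omega_1$ we define vectors $x^n_\beta\in D^*$, for $n\in\omega$, such that:
\begin{enumerate}[label=(\roman*)]
\item $x^n_\beta(\beta)=1$, and $x^n_\beta(\xi)=0$ for $\xi>\beta$,
\item $\|x^n_\beta-e_\beta-L^n_\beta\|_*\to0$ as $n\to\infty$.
\end{enumerate}
Suppose this has been done below $\beta$, and let $\emptyset\neq r\in T_\beta$. By (ii) and \eqref{tails}, for large $m$ the vector
\[
y_r=N(r)^{-b}\sum_{\xi\in F(r)}x^m_\xi\qquad\text{satisfies}\qquad\|y_r-u_r\|_*\leq3N(r)^{a-b}.
\]
We fix such a $y_r$, unless it was fixed at an earlier stage. Then we define
\[
x^n_\beta=e_\beta+\sum_i2^{-i-1}\sum_{k>n}y_{t_k^{\beta,i}}
=e_\beta+L^n_\beta+\sum_i2^{-i-1}\sum_{k>n}\big(y_{t_k^{\beta,i}}-u_{t_k^{\beta,i}}\big).
\]
In the last inner series the $k$th term has norm at most $3\cdot2^{k(a-b)}$, so this series converges absolutely. Hence the first inner series converges in the weak$^*$ topology, and (i) and (ii) hold.

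The \emph{space of the system} is the closed linear span $X$ of all the $x^n_\beta$ in $D^*$. The next lemma says that, on $X$, limits along the branches attached to $\beta$ compute the coordinate $\beta$.

\begin{lemma}\label{limit}
Let $\psi\in D^{**}$ vanish on $c_{00}$, and put $h(\beta)=\psi(L^0_\beta)$. Then $h\in D$, and $\psi(x)=\langle h,x\rangle$ for all $x\in X$.
\end{lemma}
\begin{proof}
Since $L^0_\beta-L^n_\beta$ is in the norm closure of $c_{00}$, we have $h(\beta)=\psi(L^n_\beta)$ for all $n$. By \eqref{tails}, $\tau_M(h)\leq2\|\psi\|M^{a-b}$. So $h\in D$ by Lemma \ref{edges}.

We prove $\psi(x^n_\beta)=\langle h,x^n_\beta\rangle$ by induction on $\beta$. For $\emptyset\neq r\in T_\beta$, the inductive hypothesis gives $\psi(y_r-u_r)=\psi(y_r)=\langle h,y_r\rangle$. Using the second expression for $x^n_\beta$ and then the first,
\[
\psi(x^n_\beta)=h(\beta)+\sum_i2^{-i-1}\sum_{k>n}\langle h,y_{t_k^{\beta,i}}\rangle=\langle h,x^n_\beta\rangle .\qedhere
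\]
\end{proof}

\begin{lemma}\label{dual}
Every functional in $X^*$ is given by an element of $D$. If $\delta<\omega_1$ and $Z$ is a subspace of $X$ whose elements vanish outside $\delta$, then $Z^*$ is separable. Furthermore, $X$ is an Asplund space of density $\omega_1$.
\end{lemma}
\begin{proof}
Extend a given functional to $\phi\in D^{**}$ and put $f(\xi)=\phi(e_\xi)$. By Goldstine's theorem, $f$ is a pointwise limit of a bounded net in $D$, so $f\in D$. Apply Lemma \ref{limit} to $\psi=\phi-f$. We find that $\phi$ agrees on $X$ with $f+h\in D$.

If $x\in D^*$ vanishes outside $\delta$, then $\langle g,x\rangle=\langle g1_\delta,x\rangle$ for all $g\in D$ by Lemma \ref{dense}. So $Z^*$ is a continuous image of the separable space $D_\delta$. Every element of $X$ has countable support, and therefore $X$ is Asplund. Finally, $X$ is generated by $\omega_1$ vectors. By (i), and because $\|e_\beta\|\leq C$, the vectors $x^0_\beta$ are uniformly separated.
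\end{proof}

It remains to choose the system. This is the only place where we go beyond ZFC.

\begin{lemma}[Under $\nonM=\omega_1$]\label{guess}
There is a system with the following property. For every nonseparable linear subspace $Y\subseteq D$ there are $B>0$ and $\delta<\omega_1$ such that, for each $\beta\geq\delta$, one of the branches $\bt^{\beta,i}$ contains a $(Y,B,k)$-good vertex for every $k$.
\end{lemma}
\begin{proof}
For $\gamma<\omega_1$, let $P_\gamma$ be the set of all $\pi:2^{<\omega}\to T_\gamma$ such that $\pi(\emptyset)=\emptyset$ and, for all $s$, the vertices $\pi(s^\frown0)$ and $\pi(s^\frown1)$ are immediate successors of $\pi(s)$ with different labels. This is a closed subset of a countable power of the discrete space $T_\gamma$, so it is Polish. In each nonempty $P_\gamma$ choose a nonmeager set of size at most $\omega_1$. Enumerate the union of these sets as $\{\pi_\nu:\nu<\omega_1\}$.

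We build the system by recursion on $\beta$. At stage $\beta$, list the $\nu<\beta$ with $\pi_\nu\in P_\beta$. For the $i$th of them, let $\bt^{\beta,i}$ be a branch through the range of $\pi_\nu$ which diverges from all branches chosen before. This is possible because only countably many branches have been chosen, while the range of $\pi_\nu$ has continuum many pairwise divergent branches.

Given $Y$, take $B$ from Theorem \ref{good}. By closing off, find $\gamma<\omega_1$ such that every vertex of $T_\gamma$ has, for each $k$, a $(Y,B,k)$-good immediate successor in $T_\gamma$. A vertex which is good for $k$ is good for all smaller values, so these successors can be found with arbitrarily large labels. Hence $P_\gamma\neq\emptyset$, and each set
\[
O_k=\{\pi\in P_\gamma:\exists n\ \forall s\in2^n\ \ \pi(s)\text{ is }(Y,B,k)\text{-good}\}
\]
is open and dense in $P_\gamma$. So some $\pi_\nu$ belongs to every $O_k$. Any $\delta>\max(\nu,\gamma)$ is as required.
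\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $a,b,c$ with $c<1/p$, and let $X$ be the space of the system given by Lemma \ref{guess}. In view of Theorem \ref{type} and Lemma \ref{dual}, only $(b)$ remains to be proved.

Let $Z\subseteq X$ be a closed subspace, and let $Y=\{f\in D:\langle f,x\rangle=0\text{ for all }x\in Z\}$. By Lemma \ref{dual}, $(X/Z)^*$ is a continuous image of $Y$. So if $Y$ is separable, then $X/Z$ is separable.

Suppose that $Y$ is nonseparable. Take $B$ and $\delta$ from Lemma \ref{guess}, and fix $\beta\geq\delta$. Let $\bt=\bt^{\beta,i}$ contain a $(Y,B,k)$-good vertex $r_k$ for each $k$, with witness $g_k\in Y$. Let $\psi\in D^{**}$ be a weak$^*$ cluster point of the bounded sequence $(g_k)$. Then:
\begin{itemize}
\item $\psi$ vanishes on $Z$. It also vanishes on $c_{00}$, since $\|g_k\|_\infty\to0$.
\item $\psi(L^0_\bt)\geq1$. Indeed, the parts of $\bt$ before and after the edge $(r_k^-,r_k)$ do not use $N(r_k)$, so $\langle g_k,L^0_\bt\rangle\geq1-2/k$.
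\item $\psi(L^0_{\bt'})=0$ for every other branch $\bt'$ of the system. Indeed, $\bt'$ does not use $N(r_k)$ when $k$ is large, and then $|\langle g_k,L^0_{\bt'}\rangle|\leq1/k$.
\end{itemize}
So the function $h$ of Lemma \ref{limit} is a nonzero multiple of $e_\beta$. It follows that $x(\beta)=0$ for all $x\in Z$. As $\beta\geq\delta$ was arbitrary, $Z$ is separable by Lemma \ref{dual}.
\end{proof}

\section{Nonseparable subspaces of $D$}\label{secgood}

The proof of Theorem \ref{good} rests on an upper estimate which is available inside every uncountable family of disjointly supported vectors.

\begin{lemma}\label{upper}
Let $N\geq1$ be a power of $2$ and let $\rho>0$. Let $(f_\alpha)_{\alpha<\omega_1}$ be rational-valued functions with pairwise disjoint finite supports and $\|f_\alpha\|\leq\rho$. Then there is an uncountable $U\subseteq\omega_1$ such that
\[
\Big\|\sum_{\alpha\in A}f_\alpha\Big\|\leq C\rho\,N^{1-b}\quad\text{for all }A\subseteq U\text{ with }|A|=N .
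\]
\end{lemma}
\begin{proof}
We may assume that all the $f_\alpha$ take the same nonzero values with the same multiplicities. Let $g$ denote a sum of $N$ of them. Then $\tau_M(g)=N^{1-b}\tau_{M/N}(f_\alpha)$ for $M\geq N$, and $\tau_M(g)\leq\rho M^{1-b}$ for $M<N$. So $\|g\|_0\leq C\rho N^{1-b}$. Since $\tau_M(g)\leq M^{-b}\|g\|_1$, there is $N_0$, independent of the summands, with $\sum_{M>N_0}\tau_M(g)\leq\rho$. Call a segment \emph{low} if it uses only labels $\leq N_0$. We refine the family twice more.

First, by (T2), the set
\[
V_\alpha=\{t^-:t\neq\emptyset,\ N(t)\leq N_0,\ F(t)\cap\supp f_\alpha\neq\emptyset\}
\]
is finite. Let $H_\alpha$ be the finite set of ordinals which appear in its members. Apply the $\Delta$-system lemma to the sets $H_\alpha\cup\supp f_\alpha$, and discard the finitely many $f_\alpha$ whose support meets the root. We may thus assume that $\supp f_\alpha\cap H_{\alpha'}=\emptyset$ for $\alpha\neq\alpha'$.

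Second, consider vectors $v=(L,(\Delta_{N'})_{N'\leq N_0})$ of nonnegative reals. Let $\Phi_\alpha(v)$ be the supremum of $\mu[f_\alpha]$ over the weights on low segments with mass at most $L$, load at most $\Delta_{N'}$ at each label $N'$, and load at most $1$ at each vertex. This function is concave. In computing it, we may shorten or omit segments so that each one ends at a vertex $t$ with $F(t)\cap\supp f_\alpha\neq\emptyset$. Such segments occupy only the finitely many vertices which lie below or in $V_\alpha$. Once these vertices are numbered, $\Phi_\alpha$ is determined by a finite list of triples: the numbers of the vertices occupied by a segment $\sigma$, the labels it uses, and $|\langle f_\alpha,u_\sigma\rangle|$. As $f_\alpha$ is rational-valued, there are only countably many possible lists. So we may assume that all the $\Phi_\alpha$ are equal to one function $\Phi$.

Let $U$ be the resulting index set, and let $g=\sum_{\alpha\in A}f_\alpha$ with $A\subseteq U$ and $|A|=N$. Say that an edge $(t^-,t)$ \emph{meets} a set if $F(t)$ does.

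\smallskip
\noindent\underline{Claim}: If at least two edges of a low segment meet $\supp g$, then its edges meet $\supp f_\alpha$ for only one $\alpha\in A$.

\begin{proof}[Proof of claim]
Suppose that two of its edges end at $r<t$, and meet $\supp f_\alpha$ and $\supp f_{\alpha'}$ respectively. Then $r\leq t^-\in V_{\alpha'}$, so $F(r)\subseteq H_{\alpha'}$. Hence $\alpha=\alpha'$.
\end{proof}

Let $\mu$ have size $(l,d,1)$. Cut each segment into a low part and a part which uses only labels $>N_0$. By Lemma \ref{edges}$(b)$, the latter parts contribute at most $\kappa_{l,d}\rho$ to $w_{l,d}\mu[g]$. By Lemma \ref{edges}$(a)$, the low parts with at most one edge meeting $\supp g$ contribute at most $\kappa_{l,d}\|g\|_0$. By the claim, the other low parts split into weights $\mu_\alpha$, for $\alpha\in A$, with $\mu_\alpha[g]=\mu_\alpha[f_\alpha]$. Let $v_\alpha$ record the mass and the label loads of $\mu_\alpha$, and fix $\alpha_0\in A$. By concavity,
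\[
\sum_{\alpha\in A}\mu_\alpha[f_\alpha]\leq\sum_{\alpha\in A}\Phi(v_\alpha)\leq N\,\Phi\Big(\frac1N\sum_{\alpha\in A}v_\alpha\Big)\leq N\,K_{l/N,d/N}(f_{\alpha_0}).
\]
Altogether,
\[
J_{l,d}(g)\leq\kappa_{l,d}(\rho+\|g\|_0)+N^{1-c}J_{l/N,d/N}(f_{\alpha_0}).
\]
We finish by summing the squares over $l,d$ and using $b<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
The subspace $Y$ is not contained in any $D_\delta$. So we can choose recursively $f_\alpha\in Y$ and $\xi_\alpha<\omega_1$, for $\alpha<\omega_1$, such that $\|f_\alpha\|\leq1$, $f_\alpha(\xi_\alpha)>0$, and $\xi_\alpha$ lies above the supports of all earlier functions. Passing to an uncountable subfamily, we may assume that $f_\alpha(\xi_\alpha)\geq2\eta$ for a fixed $\eta>0$. We will obtain $B=C/\eta$.

Fix $t\in T$ and $k\geq1$, and let $0<\theta<\eta$ be small. Choose rational-valued $f^0_\alpha\in c_{00}$ with $\|f_\alpha-f^0_\alpha\|\leq\theta$. There are $R,m\in\omega$ and an uncountable $I\subseteq\omega_1$ such that, for all $\alpha\in I$,
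\[
\|f^0_\alpha\|_1\leq R,\qquad t\in T_{\xi_\alpha},\qquad h_{\xi_\alpha}(t)=m .
\]
Only now we choose a large $N\in\Lab(N(t),m)$.

Let $\delta<\omega_1$. Since $D_\delta$ is separable, there are $\alpha'<\alpha$ in $I$ with $\xi_\alpha\geq\delta$ and $\|(f_\alpha-f_{\alpha'})1_\delta\|<\theta/N$. Put
\[
v=f_\alpha-f_{\alpha'}\in Y,\qquad \zeta=\xi_\alpha,\qquad v^0=(f^0_\alpha-f^0_{\alpha'})1_{[\delta,\omega_1)} .
\]
Then $v(\zeta)\geq2\eta$ and $\|v^0\|_1\leq2R$. By Lemma \ref{dense}, there is a rational-valued $v'\in c_{00}$ with $\zeta\in\supp v'\subseteq[\delta,\omega_1)$ and $\|v-v'\|\leq\theta/N$. By the same lemma, $\|v'-v^0\|\leq C\theta$.

Repeating this with larger and larger $\delta$, we obtain $(v_i,\zeta_i,v_i^0,v_i')$ for $i<\omega_1$ such that the sets $\supp v_i'\cup\supp v_i^0$ are pairwise disjoint. Two applications of Lemma \ref{upper} give a set $A$ of size $N$ with
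\[
\Big\|\sum_{i\in A}v_i'\Big\|\leq CN^{1-b}\quad\text{and}\quad\Big\|\sum_{i\in A}(v_i'-v_i^0)\Big\|\leq C\theta N^{1-b}.
\]
Append the set $\{\zeta_i:i\in A\}$ to $t$. The result is a vertex $r$ with $r^-=t$ and $N(r)=N$. Put
\[
g=\eta^{-1}N^{b-1}\sum_{i\in A}v_i\in Y,\qquad g^0=\eta^{-1}N^{b-1}\sum_{i\in A}v_i^0 .
\]
Then $\|g\|\leq C/\eta$ and $\|g-g^0\|\leq C\theta/\eta$. For $i\neq j$ we have $v_i'(\zeta_j)=0$, so $|v_i(\zeta_j)|\leq\theta/N$. Therefore
\[
\langle g,u_r\rangle=\frac1{\eta N}\sum_{i,j\in A}v_i(\zeta_j)\geq\frac{2\eta-\theta}{\eta}\geq1 .
\]
Finally, $\|g^0\|_\infty\leq2R\eta^{-1}N^{b-1}$ and $\|g^0\|_1\leq2R\eta^{-1}N^b$. Hence, if $\sigma$ does not use the label $N$,
\[
|\langle g^0,u_\sigma\rangle|\leq\frac{2R}{\eta}\sum_{N'\in\Lab\setminus\{N\}}\min\big((N'/N)^{1-b},(N/N')^{b}\big).
\]
The last sum tends to $0$ as $N\to\infty$ in $\Lab$, because the ratios of consecutive labels tend to infinity. So $g$ witnesses that $r$ is $(Y,C/\eta,k)$-good, provided that $\theta$ was taken small enough and then $N$ large enough.
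\end{proof}

\section{Cutting segments}\label{seccut}

In this section we view $T$ also as a graph, in which $t$ is adjacent to $t^-$. A segment \emph{avoids} a set of vertices (resp.\ labels) if it occupies (resp.\ uses) none of them. If a segment avoids $S\subseteq T$, then the vertices it occupies lie in one component of $T\setminus S$.

\begin{lemma}\label{cut}
Let $\nu$ be a finitely supported positive measure on $T$, and let $\theta>0$. There is $S\subseteq T$ with $|S|\leq\nu(T)/\theta$ such that every component of $T\setminus S$ has measure at most $\theta$.
\end{lemma}
\begin{proof}
If $\nu(T)>\theta$, choose a maximal $s$ such that the cone $\{t:t\geq s\}$ has measure greater than $\theta$. Put $s$ in $S$, delete its cone, and repeat in the remaining tree. Each step deletes measure greater than $\theta$.
\end{proof}

The next lemma combines the heavy path decomposition of Sleator and Tarjan \cite{ST} with the usual dyadic decomposition of intervals.

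\begin{lemma}\label{pieces}
Let $S\subseteq T$ be finite and let $k\geq2$. There are $W\subseteq T$ with $|W|\leq2|S|/k$, and families of segments $\Pc_j$ for $-1\leq j\leq\log k$, such that:
\begin{enumerate}[label=$(\alph*)$]
\item $\sum_j|\Pc_j|\leq6|S|$, and no two members of one $\Pc_j$ occupy the same vertex.
\item Every segment which avoids $W$ can be cut into at most $C(\log k)^2$ pieces, each of one of three kinds. An \emph{end piece} avoids $S$ and is the first or the last piece. A \emph{short piece} is an edge. A \emph{main piece} is a member of some $\Pc_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S'$ be the closure of $S$ under meets, so that $|S'|\leq2|S|$. By Lemma \ref{cut}, there is $W$ with $|W|\leq2|S|/k$ such that each component of $T\setminus W$ contains at most $k$ points of $S'$.

For $s\in S'\setminus W$, let $\#s$ be the number of points $s'\geq s$ of $S'$ in the component of $s$. Say that such a point $s'>s$ \emph{follows} $s$ if no point of $S'$ lies strictly between them. At most one $s'$ following $s$ has $\#s'>\#s/2$. If there is one, we \emph{link} $s$ to it. The links partition $S'\setminus W$ into chains $s_0<\dots<s_m$, with $m<k$.

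For $j\geq0$, let $\Pc_j$ consist of the segments $(s_{i2^j},s_{(i+1)2^j})$ from all these chains. If $s$ is linked to $s'$ and $s\leq r<s'$, then $s$ is the largest point of $S'$ with $s\leq r$. So $r$ determines the link, and the members of $\Pc_j$ occupy disjoint sets. Also $|\Pc_j|\leq2^{-j}|S'|$. Let $\Pc_{-1}$ consist of the segments $(r,s')$ such that $r^-\in S'\setminus W$ and $s'$ follows $r^-$. There are at most $|S'|$ of them, and they occupy disjoint sets because $S'$ is closed under meets. This proves $(a)$.

Let $\sigma$ avoid $W$, and let $s^1<\dots<s^m$ be the points of $S'$ it occupies. If there are none, $\sigma$ is an end piece. Otherwise, the edge of $\sigma$ starting at $s^m$ is a short piece. What comes after this edge, and what comes before $s^1$, are end pieces. Each $s^{i+1}$ follows $s^i$. At most $\log k$ of these steps are not links, since $\#$ drops by at least half at such a step. Each of them is an edge, possibly followed by a member of $\Pc_{-1}$. Each maximal run of links splits into at most $2\log k+2$ members of $\bigcup_{j\geq0}\Pc_j$.
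\end{proof}

\begin{lemma}\label{greedy}
Let $f\in c_{00}$ and $l,d\in\Dy$. There are a set $S$ of at most $l$ vertices and a set $\Lambda$ of at most $l/d$ labels such that $|\langle f,u_\sigma\rangle|\leq K_{l,d}(f)/l$ for every segment $\sigma$ which avoids $S$ and $\Lambda$.
\end{lemma}
\begin{proof}
Call $\sigma$ \emph{bad} if $|\langle f,u_\sigma\rangle|>K_{l,d}(f)/l$. If $K_{l,d}(f)=0$, there are no bad segments. Otherwise their starts have bounded length, since $|\langle f,u_\sigma\rangle|\leq\|f\|_1\sum_{k>n}2^{-kb}$ when the start of $\sigma$ has length $n$.

Let $\theta=\min(1,l,d)$, and note that $1$, $l$ and $d$ are integer multiples of $\theta$. Begin with $\mu=0$ and $S=\Lambda=\emptyset$. As long as some bad segment avoids $S$ and $\Lambda$, choose one such $\sigma$ whose start has maximal length, and add $\theta$ to $\mu(\sigma)$. If a vertex occupied by $\sigma$ now has load $1$, put the start of $\sigma$ in $S$. If a label used by $\sigma$ now has load $d$, put the least label used by $\sigma$ in $\Lambda$. The lengths of the successive starts never increase.

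Suppose that a step, with a segment starting at $s$, brings a vertex $r$ to load $1$. Let $\sigma_0$ be any segment chosen so far which occupies $r$. Its start is $\geq s$, and hence so is every vertex it occupies. A later segment has a start no longer than $s$, so it could not occupy such a vertex without occupying $s\in S$. Thus no later segment shares a vertex with $\sigma_0$. It follows that vertex loads never exceed $1$. It also follows that, if we charge the new point of $S$ to the steps which loaded $r$, then no step is charged twice. So $|S|$ is at most the mass of $\mu$.

By (T1), the labels of vertices form a tree onto which $t\mapsto N(t)$ maps $T$ preserving order and length. The same argument in that tree shows that label loads never exceed $d$, and that $d|\Lambda|$ is at most the mass of $\mu$.

The mass never reaches $l$, for then $\mu$ would have size $(l,d,1)$ and $\mu[f]>K_{l,d}(f)$. So the process stops, and the final $S$ and $\Lambda$ are as required.
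\end{proof}

\section{The type and cotype of $D^*$}\label{sectype}

Let $n\geq2$ be a power of $2$. We write $x\lesssim y$ if $x\leq C(\log n)^Cy$. Let $R=n^Q$, where $Q$ is the least integer with $Q\geq3/(1-c)$. Put
\[
J^*_{l,d}(f)=\max\{J_{l',d'}(f):R^{-3}\leq l'/l\leq R^3,\ R^{-3}\leq d'/d\leq R^3\}.
\]
Then $\sum_{l,d}J^*_{l,d}(f)^2\lesssim\|f\|^2$. If $\mu$ has size $(xl,yd,V)$ and both $x/V$ and $y/V$ lie in $[R^{-2},R^2]$, then \eqref{scaling} gives
\begin{equation}\label{local}
w_{l,d}\,\mu[f]\leq2x^ay^{c-a}V^{1-c}J^*_{l,d}(f).
\end{equation}

We begin with the type of $D^*$. An \emph{$(l,d)$-vector} is a vector $w_{l,d}\sum_\sigma m(\sigma)u_\sigma$, where $m$ is real-valued and $|m|$ is a weight of size $(l,d,1)$.

\begin{lemma}\label{onescale}
Let $z_1,\dots,z_n$ be $(l,d)$-vectors, and let $\gamma_i\geq0$ satisfy $\sum_i\gamma_i^2=1$. There are $v_i\in c_{00}$ with $\|v_i\|_0^*\lesssim\kappa_{l,d}$, and a function $\Theta$ of the signs with $\E\Theta^2\lesssim1$, such that for all signs and all $f\in D$,
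\[
\Big|\Big\langle f,\sum_i\epsilon_i\gamma_i(z_i-v_i)\Big\rangle\Big|\leq n^{c-1/2}\,\Theta\,J^*_{l,d}(f).
\]
\end{lemma}
\begin{proof}
Let $m_i$ represent $z_i$. The weight $\mu=\sum_i\gamma_i|m_i|$ has size $(l\sqrt n,d\sqrt n,\sqrt n)$. Define a measure $\nu$ on $T$ by placing, for each $\sigma$, mass $\mu(\sigma)$ at the first vertex and mass $\mu(\sigma)$ at the last vertex that $\sigma$ occupies. By Lemma \ref{cut}, there is $S$ with $|S|\leq2l\sqrt nR$ such that the components of $T\setminus S$ have measure at most $1/R$. Apply Lemma \ref{pieces} with $k=4nR^2$, so that $|W|\leq l/(R\sqrt n)$. For each segment which avoids $W$, fix a cutting and assign each piece to one kind, and each main piece to one $\Pc_j$. None of this depends on the signs. We estimate the contributions to $\langle f,\sum_i\epsilon_i\gamma_iz_i\rangle$ separately.

\smallskip
\noindent\underline{Segments which do not avoid $W$}. They form a weight of size $(l/R,d\sqrt n,\sqrt n)$. By \eqref{local}, they contribute at most $2R^{-a}\sqrt n\,J^*_{l,d}(f)\leq2J^*_{l,d}(f)$.

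\smallskip
\noindent\underline{End pieces}. An end piece of $\sigma$ stays in the component of $T\setminus S$ which contains the first or the last vertex occupied by $\sigma$. So the end pieces form a weight of size $(2l\sqrt n,d\sqrt n,1/R)$. They contribute at most $4R^{c-1}\sqrt n\,J^*_{l,d}(f)\leq4J^*_{l,d}(f)$.

\smallskip
\noindent\underline{Short pieces}. Let $v_i$ be the part of $z_i$ which comes from short pieces. After division by $C(\log k)^2$, the weight which $|m_i|$ induces on them has size $(l,d,1)$. So $\|v_i\|_0^*\lesssim\kappa_{l,d}$ by Lemma \ref{edges}$(a)$.

\smallskip
\noindent\underline{Main pieces}. There are at most $C\log n$ families $\Pc_j$, so it is enough to treat one. For $\pi\in\Pc_j$, let $A_i(\pi)$ be the sum of $\gamma_im_i(\sigma)$ over the $\sigma$ which have $\pi$ as a main piece in $\Pc_j$. Then $|A_i(\pi)|\leq\gamma_i$ and $\sum_\pi|A_i(\pi)|\lesssim\gamma_il$. Hence $\sum_{i,\pi}A_i(\pi)^2\lesssim l$. Put
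\[
A(\pi)=\Big|\sum_i\epsilon_iA_i(\pi)\Big|,\qquad G=1+\frac1l\sum_\pi A(\pi)^2 .
\]
Since $\E A(\pi)^4\leq3(\sum_iA_i(\pi)^2)^2$, the triangle inequality in $L_2$ gives $\E G^2\lesssim1$.

The contribution of $\Pc_j$ is at most $w_{l,d}A[f]$. The weight $A$ has mass $\lesssim l\sqrt n$, label loads at most $d\sqrt n$, and values at most $\sqrt n$. Each vertex is occupied by at most one $\pi\in\Pc_j$. So the part of $A$ where $A(\pi)\leq n^{-1/2}$, once divided by a factor $\lesssim1$, has size $(l\sqrt n,d\sqrt n,n^{-1/2})$. By \eqref{local}, it contributes $\lesssim n^{c-1/2}J^*_{l,d}(f)$.

Split the rest of $A$ into $\log n$ parts of the form $V/2<A(\pi)\leq V$, with $n^{-1/2}\leq V\leq\sqrt n$. Such a part has mass at most $2Gl/V$. After division by $G$, it has size $(2l/V,d\sqrt n,V)$. Since $a+c>1$, it contributes at most
\[
4G\,V^{1-a-c}\,n^{(c-a)/2}J^*_{l,d}(f)\leq4G\,n^{c-1/2}J^*_{l,d}(f).
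\]
Adding up all the contributions other than that of the short pieces gives the lemma.
\end{proof}

\begin{proposition}\label{primal}
If $x_1,\dots,x_n$ are in the unit ball of $D^*$, then $\E\|\sum_i\epsilon_ix_i\|_*\lesssim n^c$.
\end{proposition}
\begin{proof}
Consider the finite sums $x'+\sum_{l,d}\gamma_{l,d}z_{l,d}$ in which $x'\in c_{00}$, each $z_{l,d}$ is an $(l,d)$-vector, $\gamma_{l,d}\geq0$, and $(\|x'\|_0^*)^2+\sum\gamma_{l,d}^2\leq1$. They form a convex symmetric set on which the supremum of each $f\in D$ is $\|f\|$. By the bipolar theorem, this set is weak$^*$ dense in the unit ball of $D^*$. As $\|\cdot\|_*$ is weak$^*$ lower semicontinuous, we may assume that each $x_i=x_i'+\sum\gamma_{i,l,d}z_{i,l,d}$ has this form.

Let $\Gamma_{l,d}^2=\sum_i\gamma_{i,l,d}^2$, so that $\sum\Gamma_{l,d}^2\leq n$. Whenever $\Gamma_{l,d}>0$, apply Lemma \ref{onescale} with the coefficients $\gamma_{i,l,d}/\Gamma_{l,d}$ to obtain $v_{i,l,d}$ and $\Theta_{l,d}$. The vectors $v_i=x_i'+\sum\gamma_{i,l,d}v_{i,l,d}$ satisfy $\|v_i\|_0^*\lesssim1$. Since $\|\cdot\|_*\leq\|\cdot\|_0^*$ and the latter norm has type $1/c$, we get $\E\|\sum\epsilon_iv_i\|_*\lesssim n^c$. By the Cauchy--Schwarz inequality,
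\[
\Big\|\sum_i\epsilon_i(x_i-v_i)\Big\|_*\lesssim n^{c-1/2}\Big(\sum_{l,d}\Gamma_{l,d}^2\Theta_{l,d}^2\Big)^{1/2}.
\]
The expectation of the right-hand side is $\lesssim n^c$.
\end{proof}

\begin{proposition}\label{predual}
If $f_1,\dots,f_n$ are in the unit ball of $D$, then $\E\|\sum_i\epsilon_if_i\|\lesssim\sqrt n$.
\end{proposition}
\begin{proof}
We may assume that $f_i\in c_{00}$. Write $g=\sum_i\epsilon_if_i$. For $f\in D$ put
\[
H_{l,d}(f)^2=\sum_{l'\in\Dy,\ l'<l}(l'/l)^{2a-1}J_{l',d}(f)^2 .
\]
Since $a>\frac12$, we have $\sum_{l,d}H_{l,d}(f)^2\leq C\|f\|^2$. If $\mu$ has size $(l,d,1)$, then
\begin{equation}\label{square}
l\,w_{l,d}^2\sum_\sigma\mu(\sigma)\langle f,u_\sigma\rangle^2\leq H_{l,d}(f)^2 .
\end{equation}
To see this, let $\phi$ be the decreasing rearrangement on $(0,l]$ of $\sigma\mapsto|\langle f,u_\sigma\rangle|$ with respect to $\mu$. For $l'<l$ we have $l'\phi(l')\leq\int_0^{l'}\phi\leq K_{l',d}(f)$. So $\int_{l'}^{2l'}\phi^2\leq K_{l',d}(f)^2/l'$, and we sum over $l'$.

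Fix $l,d$, and let $J^2=\sum_iJ^*_{l,d}(f_i)^2$ and $H^2=\sum_iH_{l,d}(f_i)^2$. We will prove that
\begin{equation}\label{goal}
\E J_{l,d}(g)^2\lesssim J^2+H^2+\kappa_{l,d}^2\,\E\|g\|_0^2 .
\end{equation}
This suffices. Indeed, $\E\|g\|_0^2\leq Cn$ by the type $2$ of $\|\cdot\|_0$ and Kahane's inequality, so summing \eqref{goal} over $l,d$ gives $\E\|g\|^2\lesssim n$.

Note that $\sum_iJ^*_{l,d}(f_i)\leq\sqrt nJ$. So for all signs we have $J_{l,d}(g)\leq\sqrt nJ$ and, by \eqref{local},
\begin{equation}\label{light}
w_{l,d}\,\mu[g]\leq4J\quad\text{whenever $\mu$ has size }(2l/n^2,d,1).
\end{equation}

Apply Lemma \ref{greedy} to each $f_i$ with the parameters $lR$ and $dRn^3$. Let $S$ and $\Lambda$ be the unions of the resulting sets. Then $|S|\leq nlR$ and $|\Lambda|\leq l/(dn^2)$. If $\sigma$ avoids $S$ and $\Lambda$, then
\begin{equation}\label{ends}
l\,w_{l,d}\,|\langle g,u_\sigma\rangle|\leq R^{c-1}n^{3(c-a)}\sum_iJ^*_{l,d}(f_i)\leq J,
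\end{equation}
because $R^{1-c}\geq n^3$ and $c-a<\frac12$. Apply Lemma \ref{pieces} to $S$ with $k=2Rn^3$. Then $|W|\leq l/n^2$, and $\Pc=\bigcup_j\Pc_j$ has at most $6nlR$ members.

For $\pi\in\Pc$ let $s(\pi)^2=\sum_i\langle f_i,u_\pi\rangle^2$. Call $\pi$ \emph{exceptional} if $|\langle g,u_\pi\rangle|>\lambda s(\pi)$. By Hoeffding's inequality, this has probability at most $2e^{-\lambda^2/2}$. We choose $\lambda\lesssim1$ so that this bound is at most $1/(6n^4R)$. By Markov's inequality, with probability at least $1-1/n$ there are at most $l/n^2$ exceptional segments. The complementary event contributes at most $J^2$ to $\E J_{l,d}(g)^2$.

So fix signs for which there are at most $l/n^2$ exceptional segments, and let $\mu$ be any weight of size $(l,d,1)$. The segments which do not avoid both $W$ and $\Lambda$ have mass at most $2l/n^2$. By \eqref{light}, they contribute at most $4J$ to $w_{l,d}\mu[g]$. Cut the other segments as in Lemma \ref{pieces}. Then:
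\begin{itemize}
\item The end pieces have mass at most $2l$, so they contribute at most $2J$ by \eqref{ends}.
\item The short pieces contribute $\lesssim\kappa_{l,d}\|g\|_0$ by Lemma \ref{edges}$(a)$.
\item Each exceptional main piece receives mass at most $1$, so together they contribute at most $4J$ by \eqref{light}.
\item The other main pieces form a weight $C(\log k)^2\mu'$, where $\mu'$ has size $(l,d,1)$. By the Cauchy--Schwarz inequality and \eqref{square},
\[
w_{l,d}\,\mu'[g]\leq\lambda\,w_{l,d}\sqrt l\,\Big(\sum_\pi\mu'(\pi)s(\pi)^2\Big)^{1/2}\leq\lambda H .
\]
\end{itemize}
These bounds do not depend on $\mu$, so \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
Suppose that a space satisfies $\E\|\sum_{i\leq n}\epsilon_ix_i\|\lesssim n^\theta\max_i\|x_i\|$ for all powers $n\geq2$ of $2$. Then it has type $p$ whenever $1<p<1/\theta$. Indeed, let $\sum\|x_i\|^p\leq1$, with the norms in decreasing order. Then $\|x_i\|\leq i^{-1/p}$. So the block $2^j\leq i<2^{j+1}$ contributes at most $C(j+1)^C2^{j(\theta-1/p)}$, and these bounds are summable.

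By Proposition \ref{primal}, $D^*$ has type $p$ for all $p<1/c$. By Proposition \ref{predual}, $D$ has type $p$ for all $p<2$, and hence $D^*$ has cotype $q$ for all $q>2$.
\end{proof}

\section{Open questions}\label{secopen}

Nonseparable spaces without uncountable biorthogonal systems exist under $\mathfrak b=\omega_1$, which is weaker than our hypothesis. A positive answer to the next problem would match the result of Brech and Todor\v{c}evi\'c mentioned at the beginning.

\begin{problem}
Does $\mathfrak b=\omega_1$ imply that there is a nonseparable Asplund space of nontrivial type with no uncountable biorthogonal system?
\end{problem}

Our estimates lose logarithmic factors, and the construction needs $a<b<c$. So the endpoints not excluded by Kwapie\'n's theorem remain open.

\begin{problem}
Can a nonseparable space without uncountable biorthogonal systems have type $2$? Can it have cotype $2$?
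\end{problem}

Finally, one may ask about another common weakening of reflexivity.

\begin{problem}
Can a space as in Theorem \ref{main} have the Radon--Nikod\'ym property?
\end{problem}

\end{document}
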